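# Stable expansion and finite-time escape to infinity for a viscous gas in vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the vacuum free boundary problem for the three-dimensional compressible Navier–Stokes equations with constant shear viscosity, zero bulk viscosity and no heat conduction. Liu and Yuan proved that rapidly expanding self-similar solutions are stable under radial perturbations when $\gamma>7/6$. We prove that every self-similar solution is nonlinearly stable without symmetry, for every $\gamma>1$ and every expansion rate. The entropy of radial perturbations stays uniformly bounded for all $\gamma>1$, whereas rotation produces a sharp threshold at $\gamma=3$. We also show that small-data global existence is false. For an open set of data, containing analytic data with arbitrarily small velocity and pressure, the free boundary reaches infinity in finite time while the density and pressure stay bounded.

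## 1. Introduction

### 1.1 The problem

Write $M^\circ$ for the trace-free symmetric part of a matrix, $Du=(\nabla u)^\circ$, and a dot for $\partial_t+u\cdot\nabla$. Let $\mu>0$ and $\gamma>1$. In a domain $\Omega_t\subset\mathbb R^3$ transported by $u$, we consider
$$
\dot\rho+\rho\operatorname{div}u=0,\qquad \rho\dot u+\nabla p=2\mu\operatorname{div}Du,\qquad \dot p+\gamma p\operatorname{div}u=2\mu(\gamma-1)|Du|^2, \tag{1.1}
$$
with $(2\mu Du-pI)n=0$ on $\partial\Omega_t$. The radial case is the system of [LY1].

We use Lagrangian variables on a smooth bounded connected domain $\Omega$. The mass distribution $m\in L^\infty(\Omega)$ is fixed and positive a.e. The norms of $L^q$ and $W^{j,q}$ are $\|\cdot\|_q$ and $\|\cdot\|_{j,q}$. The space $L^2_m=L^2(m\,dy)$ has product $(\cdot,\cdot)_m$ and norm $\|\cdot\|_m$.

An *embedding* is a map $X\in W^{2,6}(\Omega;\mathbb R^3)$ that is injective on $\overline\Omega$ and has $J_X=\det\nabla X>0$ there. For the flow map $X(t,y)$ put
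$$
v=X_t,\qquad b=X_{tt},\qquad \rho\circ X=m/J_X,\qquad p\circ X=PJ_X^{-\gamma}.
$$
The entropy is $s=c_v\log(P/m^\gamma)$. Let $\nabla_X\phi=\nabla\phi(\nabla X)^{-1}$, $D_X\phi=(\nabla_X\phi)^\circ$, $H(F)=(\det F)^{1-\gamma}F^{-T}$, and
$$
\mathsf a_X(\psi,\phi)=2\int_\Omega D_X\psi:D_X\phi\,J_X\,dy=:\int_\Omega\mathbb A(\nabla X)\nabla\psi:\nabla\phi\,dy .
$$
The problem, including the boundary condition, becomes
$$
\begin{gathered}
(b,\phi)_m+\mu\,\mathsf a_X(v,\phi)=\int_\Omega PH(\nabla X):\nabla\phi\,dy\quad\text{for all }\phi\in H^1(\Omega),\\
P_t=2\mu(\gamma-1)J_X^\gamma|D_Xv|^2 .
\end{gathered}\tag{1.2}
$$

A *datum* consists of an embedding $X_0$, a velocity $v_0\in H^2$ and $0\le P_0\in W^{1,6}$, such that the first equation of (1.2) holds with some $b_0\in L^2_m$. This is the usual compatibility condition in the presence of vacuum [CCK]. The set $\mathcal D$ of data carries the topology of
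$$
(X_0,v_0,P_0,b_0)\in W^{2,6}\times H^2\times W^{1,6}\times L^2_m .
$$
Varying $X_0$ varies both the initial domain and the initial density. A *strong solution* on $[0,T]$ is a solution of (1.2) for which each $X(t)$ is an embedding and
$$
v\in\mathcal V_T=\{v\in L^2_tW^{2,6}\cap H^1_tH^1:\ v_t\in C_tL^2_m\}.
$$

The *self-similar solutions* are defined on the unit ball $\mathbb B$, with $m$ radial, continuous and positive in $\mathbb B$:
$$
X=\alpha(t)y,\qquad P=\bar p(y)=\delta\int_{|y|}^1\ell\,m(\ell)\,d\ell,\qquad \alpha''=\delta\alpha^{2-3\gamma}. \tag{1.3}
$$
Here $\delta>0$, $\alpha(0)>0$ and $\alpha'(0)\in\mathbb R$ are arbitrary.

### 1.2 Previous results

Liu and Yuan [LY1] proved radial stability of (1.3) for $\gamma>7/6$ and large $\alpha'(0)$. They obtained a time-uniform entropy bound for $11/9<\gamma<5/3$, which misses the monatomic gas. They also asked whether a perturbed solution is asymptotic to another self-similar solution.

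For the Euler equations, expanding solutions are stable without symmetry [HJ, SS, RHJ]. For a viscous gas expanding into vacuum in three dimensions, the global results known to me are all radial. These include [L1, L2] for constant viscosity and [CZZ, HXY, Ca] for degenerate viscosity; see the account in [HXY, §1]. Without symmetry there is a local theory [LY2, GWW], and a global theory near equilibria maintained by a confining force such as external pressure [Za].

The known singularity mechanisms include implosion, where the density blows up [MRRS, GH], and, for incompressible fluids, self-intersection of the boundary [CCFGG, CS]. Xin's theorem [Xi] gives breakdown for compactly supported densities when the equations are also imposed in the vacuum. Avoiding that breakdown was a motivation for the free boundary formulation in [LY1].

### 1.3 New results

We say that a global strong solution *scatters* if, as $t\to\infty$, $X(t)/t$ converges in $W^{2,6}$ to an embedding $Y_\infty$ and
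$$
\mathcal N(t):=\|v-X/t\|_m+t\|b\|_m+t^{3-3\gamma}\|P\|_{1,6}\longrightarrow0 .
$$
Every solution (1.3) scatters, because $\alpha'$ has a finite positive limit. So does $X=(1+t)X_0$, $P=0$, for any $\Omega$, $m$ and $X_0$.

**Theorem A (stability without symmetry).** *Let $\gamma>1$ and $\mu>0$. The data of scattering solutions form an open subset of $\mathcal D$. As the datum tends to that of a scattering solution $(\bar X,\bar P)$,*
$$
\sup_{t\ge0}\Big(\frac{\|X-\bar X\|_{2,6}}{1+t}+\|v-\bar v\|_{2,2}\Big)\to0 .
$$
*Each scattering solution satisfies $\|X/t-Y_\infty\|_{2,6}+\|v-Y_\infty\|_{2,2}=O(t^{-\theta})$ for all $\theta<\min(1,3\gamma-3)$.*

*In particular, every self-similar solution is stable under general three-dimensional perturbations, even if it contracts initially.*

**Theorem B (entropy and limit profiles).**

**(a)** *Let $1<\gamma<3$. For a scattering solution, $P(t)$ converges in $W^{1,6}$ to a limit $P_\infty$. In Theorem A one also has $\sup_t\|P-\bar P\|_{1,6}\to0$. For radial solutions both statements hold for all $\gamma>1$.*

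**(b)** *Let $\gamma>1$ and $\eta>0$. If a radial datum is close enough to that of (1.3) and $P_0\le K\bar p$, then*
$$
0\le P(t)-P_0\le\eta(1+K)\bar p\qquad\text{for all }t\ge0 .
$$
*If also $P_0\ge\bar p/K$, then $0\le s(t)-s(0)\le c_v\eta K(1+K)$, uniformly up to the vacuum boundary.*

**(c)** *Let $\gamma\ge3$. If a scattering solution has nonzero angular momentum about its centre of mass, then for large $t$ we have $\int_\Omega P\ge c\log t$ when $\gamma=3$, and $\int_\Omega P\ge ct^{3\gamma-9}$ when $\gamma>3$. In particular $\sup_y s(t,y)\to\infty$.*

**(d)** *Let $\gamma>1$. Every neighbourhood of the datum of (1.3) contains a nonempty relatively open set of radial data whose limit profile is not that of any self-similar solution.*

Thus the self-similar family is stable but not attracting, which answers the question of [LY1]. Adding any small rigid rotation to the datum of (1.3) gives data as in (c).

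A bound like (b) requires the shear to vanish on the boundary, since otherwise $P$ becomes positive there. This is automatic for radial flows but not in general, which is why (a) is stated for $P$. See [LY3] for related obstructions.

For the last theorem, fix a unit vector $e$ and put
$$
\iota(z)=-z/|z|^2,\qquad k_*(x)=2(x\cdot e)x-|x|^2e,\qquad X_*(y)=\iota\big(y-(1+d_0)e\big).
$$
For $d_0>0$, the map $X_*$ is an embedding of $\mathbb B$ onto a ball.

**Theorem C (escape to infinity from small data).** *Let $\gamma>1$, $\Omega=\mathbb B$, and $0<m\le C(1-|y|)^\varrho$ with $\varrho>3$. Let $0\le P_*\in W_0^{1,6}$ satisfy $(P_*+|\nabla P_*|)/\sqrt m\in L^2$. There are $d_0,\varepsilon_0>0$ with the following property. For $0<\varepsilon\le\varepsilon_0\mu$, all data in a neighbourhood of*
$$
(X_*,\ \varepsilon k_*\circ X_*,\ \varepsilon^2P_*)
$$
*have finite lifespan $T\simeq d_0/\varepsilon$. On $[0,T)$ the density and pressure are bounded, and*
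$$
\operatorname{diam}\Omega_t\simeq\frac1{\varepsilon(T-t)},\qquad \|u(t)\|_\infty\simeq\frac1{\varepsilon(T-t)^2}.
$$

For example, take $m=(1-|y|^2)^4$ and $P_*=(1-|y|^2)^5$. Then $\rho_0,u_0,p_0$ are analytic on a fixed closed ball and satisfy the physical vacuum condition. Moreover $(u_0,p_0)\to0$ in every $C^j$ as $\varepsilon\to0$. I do not claim that the condition $\varrho>3$ is optimal.

**Remarks.**

1. Theorems A and C also hold for the isentropic system, where $P_t=0$. One omits the heating terms from the proofs.
2. Zero bulk viscosity is essential for both phenomena. With bulk viscosity $\mu_b>0$, the virial identity is
$$\tfrac12\tfrac{d^2}{dt^2}\textstyle\int\rho|x|^2+3\mu_b\tfrac d{dt}|\Omega_t|=\int(\rho|u|^2+3p).$$
Energy conservation then gives $\int_0^t|\Omega_s|\,ds\le C(1+t)^2$. This excludes volumes of order $t^3$ or $(T-t)^{-3}$.

**Method.** The viscosity vanishes on the ten-dimensional space of conformal Killing fields
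$$
\mathcal K=\ker D=\{c_0+\ell x+c_1\times x+2(c_2\cdot x)x-|x|^2c_2\},
$$
on which we fix a norm $|\cdot|$. Hence it does not control the velocity. It does control the *acceleration*, whose component in $\mathcal K$ is determined by the pressure. At late times the effective viscosity is large, and this gives Theorem A. The use of expansion as a stabilizing mechanism follows [HJ, LY1].

The quadratic fields in $\mathcal K$ have trajectories that reach infinity in finite time. For Theorem C we show that the gas follows such a flow all the way to the singularity.

## 2. Preliminaries

**Korn's inequality.** On bounded Lipschitz domains in $\mathbb R^3$, $\|\phi\|_{1,2}\lesssim\|D\phi\|_2+\|\phi\|_2$; see [Da]. The usual compactness argument gives, for each embedding $X$,
$$
\|\phi\|_{1,2}\lesssim\|D_X\phi\|_2+\sup_{\kappa\in\mathcal K,\,|\kappa|=1}|(\phi,\kappa\circ X)_m| . \tag{K}
$$

**Elliptic regularity.** Let $q\in\{2,6\}$. If $\psi\in H^1$ and $\mathsf a_X(\psi,\phi)=\int(f\cdot\phi+G:\nabla\phi)$ for all $\phi\in H^1$, then
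$$
\|\psi\|_{2,q}\lesssim\|f\|_q+\|G\|_{1,q}+\|\psi\|_2 . \tag{E}
$$
This is the estimate of [ADN] for the Lamé traction problem, whose complementing condition follows from Korn's inequality. Coefficients in $W^{1,6}\subset C^{1/2}$ are covered by the standard freezing argument.

A small $W^{2,6}$-neighbourhood of an embedding consists of embeddings. By perturbation, (K) and (E) hold uniformly on it.

**Scaling.** If $(X,P)$ solves (1.2) with viscosity $\mu$, then
$$
\big(L^{-1}X(St),\ L^{1-3\gamma}S^2P(St)\big)\quad\text{solves (1.2) with viscosity }LS\mu. \tag{2.1}
$$

**Lemma 2.1.**

(i) *Every datum has a unique maximal strong solution, which is a continuous curve in $\mathcal D$.*

(ii) *If a solution exists on $[0,T]$, so do the solutions with nearby data. They depend continuously on the datum in $C([0,T];\mathcal D)$, and $v$ does so in $\mathcal V_T$.*

(iii) *Suppose that, as $t\uparrow T<\infty$, $X(t)$ converges in $W^{2,6}$ to an embedding and $\|v\|_{1,2}+\|P\|_{1,6}+\|b\|_m$ stays bounded. Then the solution extends past $T$.*

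*Proof.* Fix an embedding $\hat X$ and $T\le1$. Put
$$
\begin{aligned}
\|v\|_{\mathcal V}&=\|v\|_{L^2W^{2,6}}+\|v\|_{L^\infty H^1}+\|v_t\|_{L^2H^1}+\|v_t\|_{L^\infty L^2_m},\\
\|G\|_{\mathcal G}&=\|G\|_{L^2W^{1,6}}+\|G_t\|_{L^2L^2}.
\end{aligned}
$$
Consider the linear problem $(v_t,\phi)_m+\mu\mathsf a_{\hat X}(v,\phi)=\int G:\nabla\phi$, with values $(v_0,b_0)$ that satisfy it at $t=0$. By (K) and Lions' theorem for $H^1\subset L^2_m$ [LM], the time-differentiated equation has a unique solution $b\in L^2H^1\cap CL^2_m$ with $b(0)=b_0$. Then $v=v_0+\int_0^tb$ solves the linear problem. Since $mb\in L^2L^6$, (E) gives
$$
\|v\|_{\mathcal V}\le C(\|v_0\|_{1,2}+\|b_0\|_m+\|G\|_{\mathcal G}), \tag{2.2}
$$
with $C$ independent of $T$.

Take data with $\|X_0-\hat X\|_{2,6}\le\eta$ and $\|v_0\|_{1,2}+\|P_0\|_{1,6}+\|b_0\|_m\le K$. Let $K_1$ be a large multiple of $K$, and consider the set of $v\in\mathcal V_T$ with $v(0)=v_0$ and $\|v\|_{\mathcal V}\le K_1$. It is nonempty, as one sees by solving the linear problem with $X$ and $P$ frozen at $X_0$ and $P_0$. For $v$ in this set, define $X$ and $P$ by integration in time, and put
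$$
G[v]=PH(\nabla X)+\mu\big(\mathbb A(\nabla\hat X)-\mathbb A(\nabla X)\big)\nabla v .
$$
The inequality $\|\nabla v\|_\infty\lesssim\|v\|_{1,2}^{1/4}\|v\|_{2,6}^{3/4}$ gives $\|\nabla v\|_{L^2L^\infty}\lesssim T^{1/8}\|v\|_{\mathcal V}$. Hence
$$
\|\nabla v\otimes\nabla\tilde v\|_{L^1W^{1,6}\cap L^2L^2}\lesssim T^{1/8}\|v\|_{\mathcal V}\|\tilde v\|_{\mathcal V}.
$$
This controls $P_t$ and the quadratic term in $\partial_tG[v]$. Also $\|X-X_0\|_{L^\infty W^{2,6}}\le T^{1/2}\|v\|_{\mathcal V}$, and $W^{1,6}$ is an algebra. Therefore, for two data at distance $\Delta$ and small $T$,
$$
\begin{aligned}
\|G[v]\|_{\mathcal G}&\le C\eta K_1+C_{K_1}T^{1/8},\\
\|G[v]-\tilde G[\tilde v]\|_{\mathcal G}&\le(C\eta+C_{K_1}T^{1/8})\|v-\tilde v\|_{\mathcal V}+C_{K_1}\Delta .
\end{aligned}
$$
Choose $\eta$ depending on $\hat X$ but not on $K$, and then $T=T(\hat X,K)$. By (2.2) we obtain a contraction whose fixed point is Lipschitz in the datum. Applying (E) to differences gives continuity of $v$ in $H^2$, both in time and in the datum. This proves (i).

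Statement (ii) follows by covering the compact trajectory with finitely many such neighbourhoods. For (iii), take $\hat X=\lim X(t)$. ∎

For a strong solution, (1.2) gives $mb\in H^1_t(H^1)^*$. We may therefore differentiate the momentum equation in time and use $\frac d{dt}\|b\|_m^2=2\langle mb_t,b\rangle$; see [LM]. Uniqueness shows that radial symmetry is preserved.

## 3. Late times and the proof of Theorem A

For $t\ge1$ put
$$
Y=X/t,\qquad z=tv-X,\qquad Q=t^{3-3\gamma}P,\qquad\text{so that}\qquad Y_t=t^{-2}z,\quad z_t=tb .
$$
Write $z=k\circ Y+w$, where $k(t)\in\mathcal K$ and $w$ is $L^2_m$-orthogonal to $\mathcal K\circ Y$. Since $D_Y$ annihilates $\mathcal K\circ Y$, which contains $Y$, system (1.2) becomes
$$
(b,\phi)_m+\mu\,\mathsf a_Y(z,\phi)=t^{-1}\!\int QH(\nabla Y):\nabla\phi,\qquad P_t=2\mu(\gamma-1)t^{3\gamma-4}J_Y^\gamma|D_Yw|^2 . \tag{3.1}
$$
We use the averages
$$[f]_{j,q}(t)=\Big(\frac1t\int_t^{2t}\|f(s)\|_{j,q}^2\,ds\Big)^{1/2}.$$
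Call exponents $(\theta,\lambda,\beta)$ *admissible* if
$$
0<\theta<1,\qquad\theta\le\lambda\le3\gamma-3,\qquad\beta=\min(\lambda,2\theta),\qquad\lambda<2+2\beta .
$$
For radial solutions we allow $\beta=\lambda$ instead.

**Proposition 3.1.** *Fix an embedding $\hat Y$ and admissible exponents. There are $\epsilon_1,C>0$, independent of $\mu\ge1$, with the following property. If $\|X(1)-\hat Y\|_{2,6}\le\epsilon_1$ and $\mathcal N(1)<\epsilon\le\epsilon_1$, then the solution exists for all $t\ge1$, scatters, and satisfies*
$$
\begin{gathered}
\|Q\|_{1,6}\le2\epsilon t^{-\lambda},\qquad \|z\|_{2,2}+[z]_{2,6}\le C\epsilon t^{1-\theta},\\
\|b\|_m+[b]_{1,2}+\mu\|w\|_{2,2}+\mu[w]_{2,6}\le C\epsilon t^{-1-\beta},\\
\int_t^{2t}\|P_t\|_{1,6}\le C\epsilon^2t^{3\gamma-5-2\beta}.
\end{gathered}\tag{3.2}
$$

*Proof.* Fix $\eta$ such that the closed $\eta$-ball about $\hat Y$ consists of embeddings on which (K) and (E) hold uniformly. Suppose $Y$ lies in this ball. Test (3.1) with $w$, and use (K) and then (E). This gives
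$$
\mu\|w\|_{2,2}\lesssim\|b\|_m+t^{-1}\|Q\|_{1,6},\qquad \mu\|w\|_{2,6}\lesssim\|b\|_{1,2}+t^{-1}\|Q\|_{1,6}. \tag{3.3}
$$
Also $\|k\circ Y\|_{2,6}\lesssim|k|\lesssim\|z\|_m$. In particular $\|z(1)\|_{2,2}\lesssim\epsilon$.

Testing (3.1) with $\kappa\circ Y$ removes the viscous term. Thus (K) gives
$$
\|b\|_{1,2}^2\lesssim\mathsf a_Y(b,b)+t^{-2}\|Q\|_{1,6}^2 . \tag{3.4}
$$

We work on the maximal interval on which the solution exists and
$$
\|Y-\hat Y\|_{2,6}\le\eta,\qquad\|Q\|_{1,6}\le2\epsilon t^{-\lambda},\qquad\|z\|_{2,2}\le\epsilon^{1/2}t^{1-\theta}. \tag{3.5}
$$
All time integrals are restricted to this interval.

*The acceleration.* Differentiating (3.1) gives $\langle mb_t,\phi\rangle+\mu t\,\mathsf a_Y(b,\phi)=\int\mathcal R:\nabla\phi$, where
$$
\mathcal R=-\mu t^{-2}\mathbb A'(\nabla Y)[\nabla z]\nabla z+\partial_t\big(t^{-1}QH(\nabla Y)\big).
$$
We have $tQ_t=(3-3\gamma)Q+2\mu(\gamma-1)J_Y^\gamma|D_Yz|^2$ and $\|\nabla z\|_2\le t$. Since $H^1\subset L^4$,
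$$
\|\mathcal R\|_2\lesssim t^{-2}\big(\mu\|z\|_{2,2}^2+\|Q\|_{1,6}\big).
$$
Take $\phi=b$, and use (3.4), Young's inequality and $\mu\ge1$:
$$
\frac d{dt}\|b\|_m^2+c\mu t\|b\|_{1,2}^2\lesssim\mu t\big(t^{-1}\|Q\|_{1,6}+t^{-3}\|z\|_{2,2}^2\big)^2\lesssim\mu t\,\epsilon^2t^{-2-2\beta}. \tag{3.6}
$$

In the radial case $k=\ell(t)x$, so $\nabla z=\ell F+\nabla w$ with $F=\nabla Y$. The tensor $\mathbb A$ is homogeneous of degree one, so $\mathbb A'(F)[F]F=\mathbb A(F)F=0$. Together with (3.3) and (3.5), this gives
$$
\|\mathcal R\|_2\lesssim t^{-2}\big(\mu\|z\|_{2,2}\|w\|_{2,2}+\|Q\|_{1,6}\big)\lesssim\epsilon^{1/2}t^{-1}\|b\|_m+t^{-2}\|Q\|_{1,6}.
$$
The first term is absorbed by the dissipation. Hence the final bound in (3.6) holds with $\beta=\lambda$.

Since $\|b\|_m\lesssim\|b\|_{1,2}$, we can compare $\|b\|_m^2$ with the supersolution $C_1\epsilon^2(t+t_1)^{-2-2\beta}$. Here $t_1$ and $C_1$ are large and independent of $\mu\geq1$. This bounds $\|b\|_m$ as in (3.2). Integrating (3.6) over $[t,2t]$ bounds $[b]_{1,2}$, and (3.3) then bounds $w$.

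*Closing the bootstrap.* From $z_t=tb$ and $\beta\ge\theta$ we get $\|z\|_m\lesssim\epsilon t^{1-\theta}$, and hence both bounds on $z$. The last line of (3.2) follows from $\|P_t\|_{1,6}\lesssim\mu t^{3\gamma-4}\|w\|_{2,6}^2$.

Now sum over dyadic intervals, using $\lambda\le3\gamma-3$ and $\lambda<2+2\beta$:
$$
t^\lambda\|Q(t)\|_{1,6}\le\epsilon+\int_1^ts^{\lambda+3-3\gamma}\|P_t(s)\|_{1,6}\,ds\le\epsilon+C\epsilon^2,\qquad \int_{s\ge t}\|Y_t(s)\|_{2,6}\,ds\le C\epsilon t^{-\theta}.
$$
For small $\epsilon_1$, all three inequalities in (3.5) are strictly improved. Lemma 2.1(iii) gives global existence. Finally, $Y$ converges to an embedding and $\mathcal N(t)\lesssim\epsilon t^{-\theta}$. ∎

*Proof of Theorem A.* Let $(\bar X,\bar P)$ scatter. Take $\hat Y=\bar Y_\infty$ and any admissible exponents, for instance $\lambda=\beta=\theta$. Choose $t_0$ so large that
$$
\mu t_0^2\ge1,\qquad\|\bar X(t_0)/t_0-\hat Y\|_{2,6}<\epsilon_1,\qquad\bar{\mathcal N}(t_0)<\epsilon_1 .
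$$
By Lemma 2.1, solutions with nearby data exist up to $t_0$ and satisfy the same inequalities. The scaling (2.1) with $L=S=t_0$ replaces $\mu$ by $\mu t_0^2$, $Y(t)$ by $Y(t_0t)$, and $\mathcal N(t)$ by $\mathcal N(t_0t)$. So Proposition 3.1 applies and yields:

**(U)** *All nearby solutions scatter and obey the rates in (3.2) for $t\ge t_0$, with uniform constants.*

Since $v=Y+z/t$, it follows that $\|Y-Y_\infty\|_{2,6}+\|v-Y_\infty\|_{2,2}\le Ct^{-\theta}$ uniformly in the neighbourhood. Together with continuous dependence on bounded time intervals, this proves the theorem. ∎

## 4. Proof of Theorem B

**Part (a).** Take $\lambda=3\gamma-3$. If $\lambda\le2$, any $0<\theta<\min(1,\lambda)$ is admissible. If $2<\lambda<6$, take $\theta$ close to $1$. In the radial case take $\beta=\lambda$, which puts no restriction on $\gamma$. By (U),
$$\int_t^\infty\|P_t\|_{1,6}\le Ct^{\lambda-2-2\beta}\to0$$
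uniformly in a neighbourhood of the datum. Lemma 2.1(ii) completes the proof.

**Part (b).** Let $\langle t\rangle=1+t$ and $r=|x|$. Let $\sigma$ be the radial-radial component of $2\mu Du$, and identify $b$ with its radial component. The equations read
$$
\rho b=\partial_r(\sigma-p)+\frac{3\sigma}r=\partial_r\Big(\frac{4\mu}3\operatorname{div}u-p\Big),\qquad P_t=\frac{3(\gamma-1)}{4\mu}J_X^\gamma\sigma^2, \tag{4.1}
$$
with $\sigma=p$ on the boundary $r=r_1(t)$. Put
$$
\omega(t)=\langle t\rangle^{-2}\|b\|_{1,2}+\|\sigma\|_\infty .
$$
Since $D_Xv=t^{-2}D_Yw$, statement (U) with $\beta=\lambda=3\gamma-3$ gives
$$
\frac1t\int_t^{2t}\omega^2\le Ct^{-6\gamma}\qquad(t\ge t_0). \tag{4.2}
$$

By (4.1), $\partial_r(r^3(\sigma-p))=r^3\rho b-3r^2p$. Integrating from the boundary,
$$
|\sigma(r)|\le p(r)+r^{-3}\int_r^{r_1}\big(\ell^3\rho|b|+3\ell^2p\big)\,d\ell .
$$
For $\tau>0$ let $K_\tau(t)=\sup_y P/(\bar p+\tau)$, which is finite. On $|y|\ge1/2$ we use the following facts:

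- $r\simeq\langle t\rangle$ and $J_X\simeq\langle t\rangle^3$;
- $|b|\lesssim\|b\|_{1,2}$, by radial symmetry;
- the mass outside the sphere of label $|y|$ is at most $C\bar p(y)$, by (1.3);
- $\bar p$ is decreasing in $|y|$.

They give
$$
|\sigma|\lesssim(\bar p+\tau)\big(\langle t\rangle^{-3\gamma}K_\tau+\omega\big).
$$
This also holds on $|y|\le1/2$, where $\bar p$ is bounded below. Apply it to one factor of $\sigma^2$ in (4.1):
$$
0\le P_t\le C\,\Gamma(t)(1+K_\tau)(\bar p+\tau),\qquad \Gamma=\|\sigma\|_\infty\big(1+\langle t\rangle^{3\gamma}\omega\big).
$$
Gronwall's inequality and $\tau\to0$ give
$$P-P_0\le\big(e^{C\int_0^\infty \Gamma}-1\big)(1+K)\bar p .$$
By (4.2), $\int_T^\infty \Gamma\le CT^{1-3\gamma}$ uniformly. The self-similar solution has $\sigma=0$. So for fixed $T$, Lemma 2.1(ii) shows that $\int_0^T\Gamma\to0$ as the datum tends to that of (1.3). This proves (b).

**Part (c).** Take $\theta=9/10$, $\lambda=5$, $\beta=9/5$. Then $z_t=tb$ is integrable in $L^2_m$, and $w\to0$ in $H^2$. Hence $z\to k_\infty\circ Y_\infty$ in $H^2$ for some $k_\infty\in\mathcal K$. Since $z$ is now bounded, the first inequality of (3.6) gives $[b]_{1,2}\lesssim t^{-3}$.

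The conserved angular momentum equals $\int m(Y-Y_c)\times z$, where $Y_c$ is the $m$-average of $Y$. It would vanish if $k_\infty=c_0+\ell x$. Therefore the skew part $W$ of $\nabla k_\infty$ is not identically zero on $Y_\infty(\Omega)$. As $\nabla k_\infty-W$ is a multiple of the identity,
$$
\Xi:=\big((\nabla k_\infty)^2\big)^\circ\circ Y_\infty=(W^2)^\circ\circ Y_\infty\not\equiv0 .
$$

We claim that $\liminf_{T\to\infty}T^3[D_Yz]_{0,2}(T)>0$. Suppose this quantity tends to zero along a sequence. Fix $0\le\chi\in C_c^\infty(1,2)$ with $\chi\ne0$, and set
$$
B_T=T\int\chi(t/T)\,t\,b(t)\,dt .
$$
The family $B_T$ is bounded in $H^1$. By (3.1), $(B_T,\phi)_m\to0$ along the sequence for each $\phi\in H^1$. Hence $B_T\rightharpoonup0$ in $H^1$. On the other hand,
$$
tD_Yb=\partial_t(D_Yz)+t^{-2}\big((\nabla_Yz)^2\big)^\circ .
$$
Multiply by $T\chi(t/T)$ and integrate by parts in $t$. Since $D_Yz\to0$ in $L^2$ and $\nabla Y\to\nabla Y_\infty$ uniformly,
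$$D_{Y_\infty}B_T\to\Xi\int\chi(s)s^{-2}\,ds\ne0\quad\text{in }L^2 .$$
This contradiction proves the claim.

By (3.1), $\int_\Omega(P(2T)-P(T))\ge cT^{3\gamma-9}$ for large $T$. Dyadic summation proves (c).

**Part (d).** The limit profile is defined by $\rho_\infty\circ Y_\infty=m/J_{Y_\infty}$ and $p_\infty\circ Y_\infty=P_\infty J_{Y_\infty}^{-\gamma}$. For every self-similar solution,
$$
\nabla p_\infty=-c\,\rho_\infty x\quad\text{for some constant }c. \tag{4.3}
$$
By Theorem A and part (a), (4.3) is a closed condition on radial data near (1.3). It therefore suffices to violate it with arbitrarily close data.

Keep $X_0$ and $v_0$ as in (1.3), and take $P_0=\bar p+\psi$. Here $\psi$ is radial, small in $W^{1,6}$, supported in $\mathcal O=\{1/2<|y|<3/4\}$, and has $\nabla\psi\notin L^\infty$. Let a prime denote $\partial/\partial|y|$. By (4.1), both $\sigma'-p'$ and $\frac{4\mu}3(\operatorname{div}u)'-p'$ are $O(\omega)$ on $\mathcal O$. The bounded function $q=\langle t\rangle^{3\gamma}p\circ X$ satisfies
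$$
q_t=\gamma\big(3\langle t\rangle^{-1}-\operatorname{div}u\big)q+\tfrac{3(\gamma-1)}{4\mu}\langle t\rangle^{3\gamma}\sigma^2 .
$$
Hence $\partial_tq'=a_1q'+a_2$ on $\mathcal O$, where
$$
|a_1|\lesssim|3\langle t\rangle^{-1}-\operatorname{div}u|+\langle t\rangle^{-3\gamma}+\omega,\qquad |a_2|\lesssim\omega\big(1+\langle t\rangle^{3\gamma}\omega\big).
$$
Both coefficients lie in $L^1(0,\infty;L^\infty(\mathcal O))$. This follows from (4.2), (U) and $\operatorname{div}u=3/t+t^{-2}\operatorname{tr}\nabla_Yz$.

Thus $q'(\infty)$ equals $e^{\int a_1}q'(0)$ plus a bounded function, so it is unbounded. Since $\rho_\infty$ is bounded, (4.3) fails. ∎

## 5. Proof of Theorem C

### 5.1 Uniform estimates on large domains

Consider maps
$$
X=N\circ Z,\qquad N(z)=h+A\,\iota(z-a),\qquad A\in\mathbb R_+SO(3),
$$
such that $\zeta=Z-a$ does not vanish on $\overline{\mathbb B}$ and
$$
|h|+|A-I|+|a-e|+\|Z-\mathrm{id}\|_{2,6}\le\eta . \tag{5.1}
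$$
Put $r=|\zeta|$, $d=\min r\le C\eta$, $R=1/d$ and $U=X(\mathbb B)$. Thus $d$ is the distance from the pole $a$ to $Z(\mathbb B)$.

Norms of functions of $x$ are taken over $U$. Let $\Pi$ be the $L^2(U)$-orthogonal projection onto $\mathcal K$. The norms
$$
\|\psi\|_{V^{j,q}_s}=\sum_{i\le j}\big\||x|^{s+i-3/q}\nabla^i\psi\big\|_q
$$
measure decay like $|x|^{-s}$.

**Lemma 5.1.** *For small $\eta$, the following hold with constants independent of $R$.*

(i) *$|X|\simeq1/r$ and $1-|y|\lesssim r$. Moreover $1/4\le|x|\lesssim R$ on $U$, and $U$ contains a ball of radius $cR$.*

(ii) *$\|\psi\|_{V_s^{0,6}}\lesssim\|\psi\|_{V_s^{1,2}}$ and $\||x|^s\psi\|_\infty\lesssim\|\psi\|_{V_s^{1,6}}$.*

(iii) *$\|\nabla\psi\|_2+\|\psi\|_6+R^{-1}\|\psi\|_2\lesssim\|D\psi\|_2+R^{-1}\|\Pi\psi\|_2$.*

(iv) *Suppose $w\in H^1(U)$, $\Pi w=0$, and*
$$
2\int_UDw:D\phi=\int_U(f\cdot\phi+G:\nabla\phi)\quad\text{for all }\phi\in H^1(U). \tag{5.2}
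$$
*Then*
$$
\begin{aligned}
\|w\|_{V^{2,2}_{3/2}}&\lesssim\||x|^2f\|_2+\|G\|_{V^{1,2}_{5/2}},\\
\|w\|_{V^{2,6}_{3/2}}&\lesssim\||x|^3f\|_6+\|G\|_{V^{1,6}_{5/2}}+\|w\|_{V^{2,2}_{3/2}} .
\end{aligned}
$$

*Proof. Comparison with a ball.* Let $y_*$ minimize $r$, and put $a_\sharp=y_*-\zeta(y_*)$. Since $|\nabla\zeta-I|\lesssim\eta$, we have $|y-y_*|\le2|\zeta(y)-\zeta(y_*)|\le4r(y)$. Hence
$$
|\zeta(y)-(y-a_\sharp)|\lesssim\eta\,r(y).
$$
So $|y-a_\sharp|\simeq r(y)$ and $a_\sharp\notin\overline{\mathbb B}$. The set $\mathcal B=\iota(\mathbb B-a_\sharp)$ is a ball of radius comparable to $R$, on which $1/3\le|\xi|\lesssim R$.

Define $\Phi:\mathcal B\to U$ by $\Phi(\iota(y-a_\sharp))=X(y)$. The chain rule and $|\nabla^j\iota(z)|\lesssim|z|^{-1-j}$ give
$$
|\Phi(\xi)-\xi|\lesssim\eta|\xi|,\qquad|\nabla\Phi-I|\lesssim\eta,\qquad|\nabla^2\Phi|\lesssim|\xi|^{-1}(\eta+\Theta),
$$
where $\Theta(\xi)=|\xi|^{-1}|\nabla^2Z(y)|$. Since $d\xi=|\xi|^6dy$, we have $\|\Theta\|_{L^6(\mathcal B)}\le\eta$. The embeddings $H^1\subset L^3$ and $W^{1,6}\subset L^\infty$ are uniform on large balls. Applying them to $\psi/|\xi|$ gives
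$$
\big\||\nabla^2\Phi|\,\psi\big\|_{L^q(\mathcal B)}\lesssim\eta\big(\|\nabla\psi\|_{L^q(\mathcal B)}+\|\psi/|\xi|\|_{L^q(\mathcal B)}\big),\qquad q=2,6 . \tag{5.3}
$$
Statement (i) follows from this description of $U$.

*Proof of (ii) and (iii).* Let $\xi_0=\iota(-a_\sharp)\in\mathcal B$ and $x_0=\Phi(\xi_0)$. Then $|\xi_0|\le1$, so $|x-x_0|\lesssim|x|$ on $U$. The scale-invariant Sobolev and Hardy inequalities on $\mathcal B$ transfer through the bi-Lipschitz map $\Phi$:
$$
\|\psi\|_6+\Big\|\frac\psi{|x-x_0|}\Big\|_2\lesssim\|\nabla\psi\|_2+R^{-1}\|\psi\|_2,\qquad
\Big\|\frac{\psi-\psi(x_0)}{|x-x_0|^2}\Big\|_2\lesssim\Big\|\frac{\nabla\psi}{|x-x_0|}\Big\|_2 . \tag{5.4}
$$
The second inequality, for $\psi\in H^2$, is the one-dimensional Hardy inequality on rays from $\xi_0$.

Applying the first inequality to $|x|^{s-1/2}\psi$ gives the first part of (ii). The second part is Morrey's inequality on the convex sets $\mathcal B\cap B(\xi,c|\xi|)$, whose diameter and inradius are comparable to $|\xi|$.

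After translations and a dilation, $\Phi$ becomes a map of the unit ball that is $C\eta$-close to the identity in $C^1$. These operations preserve $\mathcal K$. So (iii) follows by perturbation from Korn's inequality on the unit ball.

*Proof of (iv).* Let $\psi$ be any solution of (5.2). Pull the equation back to $\mathcal B$, and move the term containing $\mathbb A(\nabla\Phi)-\mathbb A(I)$ to the right-hand side. The rescaled estimate (E) for the ball, together with (5.3), gives after absorption
$$
\|\nabla^2\psi\|_q\lesssim\|f\|_q+\|\nabla G\|_q+\|G/|x|\|_q+R^{-2}\|\psi\|_q+\eta\|\nabla\psi/|x|\|_q,\quad q=2,6. \tag{5.5}
$$

We first estimate $\|w\|_2$ by duality. Since $\Pi w=0$, there is $\psi$ with $\Pi\psi=0$ and $2\int D\psi:D\phi=\int w\cdot\phi$ for all $\phi$. By (iii),
$$R^{-1}\|\nabla\psi\|_2+R^{-2}\|\psi\|_2\lesssim\|w\|_2 .$$
Apply (5.5) with $q=2$ and absorb its last term using (5.4). This gives $\|\nabla^2\psi\|_2\lesssim\|w\|_2$. By (5.4) again,
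$$
\|\nabla\psi/|x|\|_2+\|(\psi-\psi(x_0))/|x|^2\|_2\lesssim\|w\|_2 .
$$
Testing (5.2) with $\psi-\psi(x_0)$ now yields
$$
\|w\|_2\lesssim M:=\||x|^2f\|_2+\||x|G\|_2 .
$$

Next test (5.2) with $|x|^2w$, and apply (iii) to $|x|w$. We obtain
$$
\||x|Dw\|_2^2\lesssim M^2+M\||x|\nabla w\|_2,\qquad\||x|\nabla w\|_2\lesssim\||x|Dw\|_2+\|w\|_2 .
$$
Hence $\||x|\nabla w\|_2\lesssim M$.

Finally, for a smooth weight $\vartheta$, the field $\vartheta w$ solves (5.2) with $(f,G)$ replaced by
$$
\big(\vartheta f+(G-2Dw)\nabla\vartheta,\ \ \vartheta G+2(w\otimes\nabla\vartheta)^\circ\big).
$$
Estimate (5.5) with $q=2$ and $\vartheta=|x|^2$ gives the first assertion. With $q=6$ and $\vartheta=|x|^3$ it gives the second, because the lower-order terms are bounded by $\|w\|_{V^{1,6}_{3/2}}\lesssim\|w\|_{V^{2,2}_{3/2}}$. ∎

### 5.2 The bootstrap

By (2.1) with $L=1$ and $S=1/\varepsilon$, we may assume that $\varepsilon=1$ and that $\mu\ge1/\varepsilon_0$ is large. Decompose the Eulerian velocity on $\Omega_t$ as
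$$
u=k+w,\qquad k(t)=\Pi u(t)\in\mathcal K .
$$
In this section a prime denotes $d/dt$. Since $v\in H^1_tH^1$, the coefficients of $k$ are locally $H^1$ in time.

Let $N(t)$ solve $\partial_tN=k\circ N$ with $N(0)=X_*$. In the parameters $(h,A,a)$ this reads
$$
k(x)=h'+A'\xi+A\big(|\xi|^2a'-2(\xi\cdot a')\xi\big),\qquad\xi=A^{-1}(x-h). \tag{5.6}
$$
Thus $(h',A',a')$ is a linear function of $k$ that depends smoothly on $(h,A)$. For $(h,A,k)=(0,I,k_*)$ it equals $(0,0,-e)$.

Put $Z=N^{-1}\circ X$. Then
$$
Z_t=(\nabla N(Z))^{-1}\,w\circ X . \tag{5.7}
$$
Write $\mathsf w=\|w\|_{V^{2,2}_{3/2}}$. By Lemma 5.1(ii), $\|w\|_\infty+\|\nabla w\|_4\lesssim\mathsf w$.

Let $[0,T)$ be the maximal interval on which the solution exists, (5.1) holds, and
$$
|k-k_*|\le\eta,\qquad\mathsf w\le\eta,\qquad\|p\|_{V_5^{1,6}}\le K . \tag{5.8}
$$
These quantities are continuous in time and in the datum. We choose the parameters in this order: $\eta$ small, $K$ large, $d_0$ small, $\mu$ large, and finally the neighbourhood of the datum. Implicit constants never depend on $d_0$, $\mu$ or $t$.

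For the central datum, $Z=\mathrm{id}$, $k=k_*$ and $w=0$ at $t=0$. Also $J_X=r^{-6}$ and $p\circ X=r^{6\gamma}P_*$. Hence
$$
m|b_0|\lesssim r^{6\gamma-4}|\nabla P_*|+r^{6\gamma-5}P_*\lesssim|\nabla P_*|+P_* .
$$
The boundary condition holds because $Du=0$ and $P_*$ vanishes on $\partial\mathbb B$. So this is a datum, and $\|b_0\|_m\lesssim1$ throughout a small neighbourhood of it.

**Step 1: the pole approaches the gas.** By (5.6)–(5.8), $\zeta_t=e+O(\eta)$ uniformly in $y$. Since $\zeta$ is an open map, a minimizer $y_*$ of $|\zeta|$ lies on $\partial\mathbb B$. By (5.1), $y_*=e+O(\eta)$.

At $y_*$ the vector $(\nabla\zeta)^T\zeta$ is a negative multiple of $y_*$, so $\zeta/d=-e+O(\eta)$ there. Hence the Lipschitz function $d$ satisfies
$$
d'=-1+O(\eta)\quad\text{a.e.} \tag{5.9}
$$
In particular $d(t)\ge(T-t)/2$. Therefore
$$
T\le4d_0,\qquad\int_0^T\log^2R\,dt\lesssim1 . \tag{5.10}
$$
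For $s\le t$ we also get
$$
r(t,y)\le r(s,y)+2(t-s)\le r(s,y)+4d(s)\le5r(s,y). \tag{5.11}
$$

**Step 2: elliptic bounds.** We have $J_X\simeq r^{-6}$. Lemma 5.1 and (5.8) therefore give
$$
\rho\lesssim|x|^{-6-\varrho},\qquad p\lesssim|x|^{-5},\qquad|u|\lesssim|x|^2,\qquad|\nabla u|\lesssim|x|+|\nabla w| . \tag{5.12}
$$
Let $\|\cdot\|_\rho$ be the norm of $L^2(\rho\,dx)$. Because $\varrho>3$,
$$
\||x|^3\|_\rho\lesssim1,\qquad\||x|\psi\|_\rho\lesssim\|\psi\|_6 .
$$
Also $\|\kappa\|_\rho\simeq|\kappa|$ on $\mathcal K$. The lower bound holds because $X=\iota(y-e)+O(\eta)$ on $|y|\le1/2$.

Regard $b=\dot u$ as a function of $x$, and split it as
$$
b=g+f,\qquad g=k'+\dot w,\qquad f=(\nabla k)u .
$$
Then $|f|\lesssim|x|^3$. Define
$$
E=1+\|g\|_\rho^2,\qquad\mathsf n=\|\nabla\dot w\|_2+\|\dot w\|_6 .
$$
The preceding bounds give $E(0)\lesssim1$ and
$$
\|b\|_\rho\lesssim E^{1/2},\qquad|k'|+\||x|g\|_\rho\lesssim E^{1/2}+\mathsf n . \tag{5.13}
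$$
The momentum equation is
$$
\int\rho\,b\cdot\phi+2\mu\int Dw:D\phi=\int p\operatorname{div}\phi . \tag{5.14}
$$
By Hölder's inequality, $\|p\|_{V^{1,2}_{5/2}}+\|p\|_{V^{1,6}_{5/2}}\lesssim\|p\|_{V_5^{1,6}}$. Moreover $\||x|^2\rho b\|_2\lesssim\|b\|_\rho$ and $\||x|^3\rho b\|_6\lesssim1+|k'|+\mathsf n$. Lemma 5.1(iv) gives
$$
\mu\mathsf w\lesssim E^{1/2},\qquad\mu\|w\|_{V^{2,6}_{3/2}}\lesssim E^{1/2}+\mathsf n . \tag{5.15}
$$

**Step 3: the energy estimate.** For fixed $\kappa\in\mathcal K$, differentiate $\int_{\Omega_t}w\cdot\kappa=0$:
$$
\int\dot w\cdot\kappa=-\int w\cdot\big((\nabla\kappa)u+\kappa\operatorname{div}u\big).
$$
If $\|\kappa\|_2=1$ at the given time, Lemma 5.1(i) implies $|\kappa|+R|\nabla\kappa|\lesssim R^{-3/2}$ on $\Omega_t$. Hence $\|\Pi\dot w\|_2\lesssim R\mathsf w$. Lemma 5.1(iii) then gives
$$
\mathsf n\lesssim\|D\dot w\|_2+\mathsf w . \tag{5.16}
$$

On compact subintervals of $[0,T)$ we have $f\circ X\in H^1_tL^2_m\cap L^2_tH^1$. Therefore
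$$
\tfrac12E'=\langle mb_t,\dot w\circ X\rangle+\langle mb_t,k'\circ X\rangle-\int\rho\,\dot f\cdot g=:I_1+I_2+I_3 .
$$
Below we use $|\dot p|\lesssim p|\nabla u|+\mu|\nabla w|^2$.

*The term $I_1$.* Differentiate (5.14) with $\phi\circ X$ held fixed, and then take $\phi=\dot w$. This gives
$$
I_1+2\mu\|D\dot w\|_2^2\lesssim\big\|\mu|\nabla u||\nabla w|+p|\nabla u|+|\dot p|\big\|_2\,\mathsf n\lesssim(1+\mu\mathsf w)\,\mathsf n .
$$
Here the weighted bound $\||x|\nabla w\|_2\le\mathsf w$ compensates for the growth of $\nabla k$. By (5.15), (5.16) and $\mu\ge1$,
$$
I_1\le-c\mu\mathsf n^2+CE+CE^{1/2}\mathsf n .
$$

*The term $I_2$.* For fixed $\kappa\in\mathcal K$, (5.14) says $\int\rho\,b\cdot\kappa=\int p\operatorname{div}\kappa$. Differentiating,
$$
\langle mb_t,\kappa\circ X\rangle=-\int\rho\,b\cdot(\nabla\kappa)u+\int(\dot p+p\operatorname{div}u)\operatorname{div}\kappa+\int p\,u\cdot\nabla\operatorname{div}\kappa .
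$$
By (5.12),
$$\int p|x|^2\lesssim\log R,\qquad \int p|x||\nabla w|\lesssim1,\qquad \mu\int|x||\nabla w|^2\lesssim\mu\mathsf w .$$
Taking $\kappa=k'(t)$ gives $|I_2|\lesssim(E^{1/2}+\log R)|k'|$.

*The term $I_3$.* We have $\dot f=(\nabla k')u+\nabla^2k(u,u)+(\nabla k)b$. Hence $|\dot f|\lesssim|k'||x|^3+|x|^4+|x||g|$, and
$$
|I_3|\lesssim E^{1/2}\big(|k'|+\||x|g\|_\rho\big).
$$

Combine these estimates with (5.13) and Young's inequality:
$$
E'+c\mu\mathsf n^2\lesssim E+\log^2R .
$$
By Gronwall's inequality and (5.10), $\sup E+\int_0^T\mathsf n^2\lesssim1$. Then (5.13) and (5.15) give
$$
\mathsf w\lesssim\mu^{-1},\qquad\int_0^T|k'|\lesssim d_0^{1/2},\qquad\int_0^T\|w\|^2_{V^{2,6}_{3/2}}\lesssim\mu^{-2}. \tag{5.17}
$$

**Step 4: the pressure.** For a function $\psi$ on $\mathbb B$ set
$$
|\psi|_t=\|r^{6\gamma-11/2}\psi\|_{L^6(\mathbb B)}+\|r^{6\gamma-9/2}\nabla\psi\|_{L^6(\mathbb B)} .
$$
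We have $dx\simeq r^{-6}dy$, $|\nabla_x\,\cdot|\simeq r^2|\nabla_y\,\cdot|$ and $J_X=r^{-6}\det A\det\nabla Z$. Hence
$$
|\psi|_t\simeq\big\|(\psi J_X^{-\gamma})\circ X^{-1}\big\|_{V_5^{1,6}} .
$$
In both directions of this equivalence, the term containing $\nabla^2Z\in L^6$ is controlled by the sup bound in Lemma 5.1(ii).

Both exponents in $|\cdot|_t$ are positive. By (5.11), $|\psi|_t\lesssim|\psi|_s$ for $s\le t$. Lemma 5.1(ii) also gives $\||Dw|^2\|_{V_5^{1,6}}\lesssim\|w\|^2_{V^{2,6}_{3/2}}$. Integrating the equation for $P$ therefore yields
$$
\|p(t)\|_{V_5^{1,6}}\le C_0\Big(\|P_0\|_{1,6}+\mu\int_0^t\|w\|^2_{V^{2,6}_{3/2}}\Big),
$$
where $C_0$ does not depend on $K$. Take $K=C_0(\|P_*\|_{1,6}+3)$. By (5.17), the pressure bound in (5.8) is strictly improved for large $\mu$.

**Step 5: the shape.** By (5.7), $Z_t=W\circ Z$ with $W=(\nabla N)^{-1}w\circ N$. We have $|\nabla^jN|\lesssim r^{-1-j}$ and $|\nabla^j(\nabla N)^{-1}|\lesssim r^{2-j}$. These give
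$$
|W|+|\nabla W|\lesssim|w|+|\nabla w|,\qquad|\nabla^2W|\lesssim|w|+|x||\nabla w|+|x|^2|\nabla^2w| .
$$
Since $dy\simeq|x|^{-6}dx$, it follows that $\|Z_t\|_{2,6}\lesssim\|w\|_{V^{2,6}_{3/2}}$. By (5.17),
$$\int_0^T\|Z_t\|_{2,6}\lesssim\mu^{-1}.$$
By (5.6) and (5.10), $|h|+|A-I|+|a-e|\lesssim d_0$. Together with (5.17) and Step 4, this strictly improves (5.1) and (5.8) when $d_0$ is small, $\mu$ is large, and the datum is close enough to the central one. Hence $T$ is the lifespan of the solution.

**Step 6: blow-up.** As $t\uparrow T$, the parameters $(h,A,a)$ converge, and $Z$ converges in $W^{2,6}$. Suppose $d(T^-)>0$. Then $X$ converges to an embedding, while $\|v\|_{1,2}$, $\|P\|_{1,6}$ and $\|b\|_m$ stay bounded. This contradicts Lemma 2.1(iii).

So $d(T^-)=0$, and (5.9) gives $d(t)\simeq T-t$ and $T\simeq d_0$. By Lemma 5.1(i),
$$\operatorname{diam}\Omega_t\simeq R\simeq(T-t)^{-1}.$$
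Since $|k_*(x)|=|x|^2$, (5.8) gives $\|u\|_\infty\simeq R^2$. The density and pressure are bounded by (5.12). Undoing the scaling proves Theorem C. ∎
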